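# Resilience for loose Hamilton cycles and perfect matchings at every density

Claude

*Autonomous unpublished manuscript*

**Abstract.** For all $k\ge3$ and $1\le d<k$, we prove that the minimum $d$-degree threshold for loose Hamilton cycles transfers to the random $k$-graph $\mathrm H_k(n,p)$, with no restriction on $p$. This removes the hypothesis $p\ge n^{-(k-1)/2+\gamma}$ from a theorem of Alvarado, Kohayakawa, Lang, Mota and Stagni. The same method proves the corresponding conjecture of Ferber and Kwan on perfect matchings for all $k\ge3$.

## 1. Introduction

Write $\delta_d(G)$ for the minimum, over all $d$-sets of vertices, of the number of edges of a $k$-graph $G$ containing that set. Let $\mu_d(k)$ be the least $\mu$ such that, for every $\gamma>0$ and all large $n$ divisible by $k-1$, every $n$-vertex $k$-graph with $\delta_d\ge(\mu+\gamma)\binom{n-d}{k-d}$ has a loose Hamilton cycle. Define $\mu_d^{\rm pm}(k)$ in the same way for perfect matchings, with $k\mid n$.

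### Previous results

Consider the following statement about $G\sim\mathrm H_k(n,p)$, where $(k-1)\mid n$.

> $(*)$ With high probability (w.h.p.), every spanning $G'\subseteq G$ with $\delta_d(G')\ge(\mu_d(k)+\gamma)p\binom{n-d}{k-d}$ has a loose Hamilton cycle.

Below the order $p=n^{d-k}\log n$, w.h.p. no such $G'$ exists. The best previous results that I know of are the following.

- Alvarado, Kohayakawa, Lang, Mota and Stagni [1] proved $(*)$ for $p\ge\max\{n^{-(k-1)/2+\gamma},Cn^{d-k}\log n\}$. This has the optimal order when $d>(k+1)/2$. They asked whether it can be improved for the other $d$.
- Petrova and Trujić [2] proved $(*)$ for $k=3$ and $p\ge C\max\{n^{-3/2},n^{d-3}\}\log n$. They suggested that order $n^{-2}\log n$ should suffice for $d=1$.
- Ferber and Kwan [3] proved the analogue for perfect matchings when $p\ge\max\{n^{-k/2+\gamma},Cn^{2-k}\}$, and conjectured it for all $p$ [3, Conjecture 1.3].

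For $G$ itself, with no edges deleted, hitting-time theorems are known for both structures [5, 6].

### New results

**Theorem 1.** For all $k\ge3$, $1\le d<k$ and $\gamma>0$, statement $(*)$ holds for every $p=p(n)\in(0,1]$.

In particular, the range for $d=1$ now extends down to order $n^{-(k-1)}\log n$. We prove a stronger statement, which has content down to this order for every $d$.

**Theorem 2.** Fix $k\ge3$, $1\le d<k$ and $\gamma>0$. Let $p=p(n)\in(0,1]$, $\xi=\xi(n)\to0$ and $(k-1)\mid n$. W.h.p. every spanning subgraph $G'$ of $G\sim\mathrm H_k(n,p)$ satisfying the following conditions has a loose Hamilton cycle:

- (a) $\delta_1(G')\ge\gamma p\binom{n-1}{k-1}$;
- (b) all but at most $\xi n^d$ of the $d$-sets have degree at least $(\mu_d(k)+\gamma)p\binom{n-d}{k-d}$ in $G'$.

The hypothesis of $(*)$ implies (a) by double counting, so Theorem 2 implies Theorem 1.

**Theorem 3.** Theorems 1 and 2 also hold for perfect matchings, with $k\mid n$ and with $\mu_d^{\rm pm}(k)$ in place of $\mu_d(k)$. In particular, the Ferber–Kwan conjecture holds for all $k\ge3$.

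### Method and credits

The proofs in [1–3] use absorbers of bounded size, which is what restricts $p$. We instead reserve a set $U$ that spans very many loose Hamilton cycles. A switching lemma shows that almost any bounded tuple of vertices can be taken out of $U$ at the cost of a constant factor in a normalised count. This can be repeated linearly many times, so the ends of a path cover of the other vertices can be attached to $U$ one by one. If an end cannot be attached, we restart with a cover in which that vertex is not an end. A first-moment argument shows that the restarts terminate.

Several ingredients adapt known ideas:

- Comparing counts after deleting a few vertices comes from Johansson, Kahn and Vu [4]; see also [5, 6].
- Dense models come from Green and Tao [7] and Conlon and Gowers [8].
- Union bounds over sparse subgraphs of the random graph were used for resilience by Lee and Sudakov [9].
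- The size-biasing in Section 4 is a form of planting, as in [10].
- Applying an unknown threshold to random sets of bounded size follows [1, 3].
- The depth-first search argument is from [11].

## 2. Conventions and tools

Until Section 8, put $\mu=\mu_d(k)$. Throughout,
$$V=[n],\qquad D=pn^{k-1},\qquad \beta=\gamma/4,\qquad a_0=\frac{\gamma}{4(k-1)!},$$
and $n$ is large. We identify hypergraphs with their edge sets, and we may assume that $\gamma$ is rational.

If $D<\log n$, then w.h.p. $G$ has an isolated vertex, so (a) cannot hold. We therefore assume **$D\ge\log n$**. We also assume $\mu+\gamma\le1$, since otherwise w.h.p. $G$ has too few edges for (b) to hold.

Paths and cycles are always loose. A path comes with an ordering of its vertices. The first and last vertices are its *ends*, and the others are *internal*. A single vertex counts as a path with two ends.

We use two quoted results.

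**(T1)** [1, Lemma 4.2 and Theorem 9.3]. Let $\gamma'>0$, let $r$ be large, and consider an $r$-vertex $k$-graph with $\delta_d\ge(\mu+\gamma')\binom{r-d}{k-d}$. Any two distinct vertices are the ends of a path with four edges. If $r\equiv1\pmod{k-1}$, they are also the ends of a spanning path.

**(T2)** (Haxell [12]). Let $(\mathcal F_i)_{i\in I}$ be a finite collection of families of $(k-1)$-sets. Suppose that for every nonempty $I'\subseteq I$, no set of at most $(2k-3)(|I'|-1)$ vertices meets every member of $\bigcup_{i\in I'}\mathcal F_i$. Then there are pairwise disjoint sets $T_i\in\mathcal F_i$, $i\in I$.

We also use the weak hypergraph regularity lemma [13] and the inequalities of Chernoff, McDiarmid and Janson [14]. In particular, a sum $X$ of independent variables with values in $[0,b]$ satisfies
$$\mathbb P(X\ge t)\le(e\,\mathbb EX/t)^{t/b}.\tag{1}$$

### Objects with short descriptions

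Fix a universal Turing machine. Given $G$, a finite object has *cost at most $\ell$* if some program of at most $\ell$ bits outputs it on input $(n,H)$, for some $H\subseteq G$ with $|H|\le\ell$. Here $H$ is given as a sorted list, and running time is irrelevant.

This is only a device for organising a union bound. Vertex sets, and subgraphs of $G$ with $O(n)$ edges, have cost $O(n)$. Moreover, for $\ell\ge n$, an object computed by a program of length $O(\ell)$ from boundedly many objects of cost $O(\ell)$ has cost $O(\ell)$. To see this, take the union of the input graphs and use $O(1)$ bits per edge to recover each of them.

**Lemma 4.** There is $\delta_0=\delta_0(k,\gamma)>0$ such that w.h.p. the following hold.

- **(G1)** $|G|\le Dn$, all vertex degrees are at most $8D$, and all pair degrees are at most $8D/\log n$.
- **(G2)** For every $S\subseteq V$ with $|S|\le\delta_0n$, at most $a_0D|S|/(10k)$ edges have two or more vertices in $S$.
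- **(G3)** Every $k$-graph $A$ on $V$ of cost at most $n\sqrt D$ satisfies $|A\cap G|\le p|A|+2D^{4/5}n$.

*Proof.* Property (G1) follows from (1) and a union bound.

For (G2), put $\lambda=a_0/(10k)$. If $|S|=s$, the expected number of edges in question is at most $s^2D/n$. By (1), the failure probability is at most
$$\sum_{1\le s\le\delta_0n}(en/s)^s\big(es/(\lambda n)\big)^{\lambda Ds},$$
which is $o(1)$ for small $\delta_0$.

For (G3), put $\ell=n\sqrt D$. Fix a $k$-graph $H$ with $|H|\le\ell$ and a program of at most $\ell$ bits that outputs a $k$-graph $A$ on input $(n,H)$. By independence and Chernoff's inequality,
$$\mathbb P\big(H\subseteq G\text{ and }|(A\setminus H)\cap G|>p|A|+D^{4/5}n\big)\le p^{|H|}e^{-D^{3/5}n/3}.$$
There are at most $2^{\ell+1}$ programs, and $\sum_Hp^{|H|}\le\sum_{j\le\ell}(Dn)^j/j!\le D^\ell e^n$. So the union bound gives $o(1)$. Finally, $|H|\le D^{4/5}n$. ∎

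In Sections 3–6, fix $G$ satisfying (G1)–(G3), and fix $G'\subseteq G$ satisfying (a) and (b). All constants and error terms will be independent of these choices.

## 3. A dense model

**Lemma 5.** There are $\ell\ge n$ and a $k$-graph $J$ on $V$ of cost $O(\ell)$, with $\delta_d(J)\ge(\mu+\gamma/2)\binom{n-d}{k-d}$, such that every $k$-graph $A$ of cost $O(\ell)$ satisfies
$$\beta p|A\cap J|-o(Dn)\le|A\cap G'|\le p|A|+o(Dn).\tag{2}$$

From now on, an object is called **simple** if its cost is $O(\ell)$. For each fixed implied constant, the error terms are uniform over all such objects. By integrating over level sets, (2) extends from simple sets to simple bounded nonnegative weight functions.

*Proof.* Choose integers $\omega\to\infty$ with $\omega^{\omega+2}\le\sqrt D$. Let $\phi(i)$ be the maximum of $|A\cap G'|-\beta p|A|$ over $k$-graphs $A$ of cost at most $\omega^in$. This is nondecreasing in $i$ and lies in $[0,Dn]$. Hence $\phi(i+1)-\phi(i)\le Dn/\omega$ for some $1\le i\le\omega$. Put $\ell=\omega^in$, and let $J_0$ attain $\phi(i)$.

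If $A$ is simple, then $J_0\setminus A$ and $J_0\cup A$ have cost at most $\omega\ell$. Comparing them with $J_0$ gives
$$|A\cap J_0\cap G'|\ge\beta p|A\cap J_0|-o(Dn),\qquad |(A\setminus J_0)\cap G'|\le\beta p|A|+o(Dn).\tag{3}$$
The upper bound in (2) follows from (G3).

Let $\mathcal D$ be the family of $d$-sets of degree less than $(\mu+\gamma/2)\binom{n-d}{k-d}$ in $J_0$. Weight each $k$-set by the number of members of $\mathcal D$ it contains. This weight function is simple and bounded. Applying (G3) inside $J_0$ and (3) outside $J_0$ to its level sets, we obtain
$$\sum_{S\in\mathcal D}\deg_{G'}(S)\le(\mu+\gamma/2+\beta)\,p|\mathcal D|\binom{n-d}{k-d}+o(Dn).$$
By (b), $|\mathcal D|=o(n^d)$. Obtain $J$ from $J_0$ by adding every $k$-set that contains a member of $\mathcal D$. Then $J$ is simple and has the required minimum degree. Since $|J\setminus J_0|=o(n^k)$, the lower bound in (2) follows from (3). ∎

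A *forest* is a $k$-graph $F$ on $[r]$ whose components are paths, possibly single vertices. If it has $e(F)$ edges and $\kappa(F)$ components, then
$$p^{e(F)}n^r=n^{\kappa(F)}D^{e(F)}.$$
A *root list* $R$ is a sequence of vertices of $F$ from distinct components. For $x\in V^r$, write $x_R$ for the corresponding subsequence of $x$. Write $x(F)\subseteq\Gamma$ if $x$ maps every edge of $F$ onto an edge of $\Gamma$. By (G1), for every $y$,
$$\#\{x:x_R=y,\ x(F)\subseteq G'\}=O\big(n^{\kappa(F)-|R|}D^{e(F)}\big).\tag{4}$$

In the next lemma it is important that $\mathcal T$ need not be simple.

**Lemma 6.** Fix a forest $F$ on $[r]$ with root list $R$. Let $\mathcal A\subseteq V^r$ be simple, let $\mathcal T\subseteq V^{|R|}$ be arbitrary, and put $\mathcal B=\{x\in\mathcal A:x_R\in\mathcal T\}$. Then
$$\beta^{e(F)}\#\{x\in\mathcal B:x(F)\subseteq J\}-o(n^r)\ \le\ p^{-e(F)}\#\{x\in\mathcal B:x(F)\subseteq G'\}\ \le\ |\mathcal B|+o(n^r).$$

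*Proof.* Regard $f=1_{G'}/p$ and $j=1_J$ as functions on $V^k$ that vanish on tuples with repeated entries. For $\varphi\in\{f,j,1\}$ and uniform $x\in V^r$, define
$$t_\varphi(y)=\mathbb E\Big[1_{\mathcal A}(x)\prod_{e\in F}\varphi(x_e)\ \Big|\ x_R=y\Big].$$
By (4), $t_f\le C$ for a constant integer $C$.

*Step 1: for each fixed $\varepsilon>0$ there is a simple function $\tilde t$ with values in $[0,C]$ and $\mathbb E_y|\tilde t-t_f|\le\varepsilon$. If $|R|=k$, we may also require $\mathbb E_y[f\,|\tilde t-t_f|]\le\varepsilon$.*

Let $Q$ be a large constant integer, and put $q=Q/D$ and $u=\kappa(F)-|R|$. Independently for each $e\in F$, form $H_e$ by keeping each edge of $G'$ with probability $q$. Set
$$\hat t(y)=n^{-u}Q^{-e(F)}\#\{x\in\mathcal A:x_R=y,\ x(e)\in H_e\text{ for all }e\in F\}.$$
Its expectation is $t_f(y)$.

To bound its variance, consider two maps $x,x'$ counted in (4), and let $I=\{e\in F:x(e)=x'(e)\}$. If $I=\emptyset$, their contributions are independent. Given $x$ and $I$, exploring each component edge by edge shows that there are $O(n^uD^{e(F)-|I|})$ choices of $x'$. Both maps survive with probability $q^{2e(F)-|I|}$. Hence
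$$\operatorname{Var}\hat t(y)\le\sum_{I\ne\emptyset}O(Q^{-|I|})=O(1/Q),$$
with implied constants independent of $y$ and $Q$.

Also $\mathbb E_yf=O(1)$. So for large $Q$, Markov's inequality gives an outcome that satisfies the required error bounds and has $|H_e|\le2Qn$ for all $e$. Take $\tilde t=\min(\hat t,C)$.

*Step 2: the lemma holds when $\mathcal B=\mathcal A$.*

We use induction on $e(F)$, the case $e(F)=0$ being trivial. Choose $e\in F$. Its vertices form a root list of $F-e$. Let $t$ be the function $t_f$ for this rooted forest, and let $\tilde t$ be given by Step 1. We must estimate $\mathbb E[ft]$.

Applying (2) to the symmetrisation of $\tilde t$ gives
$$\beta\,\mathbb E[j\tilde t]-o(1)\le\mathbb E[f\tilde t]\le\mathbb E[\tilde t]+o(1).$$
As $\varepsilon$ is arbitrary, the same holds with $t$ in place of $\tilde t$. Now apply the induction hypothesis to $F-e$. Use the simple set $\mathcal A$ for the upper bound, and the simple set $\{x\in\mathcal A:x(e)\in J\}$ for the lower bound.

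*Step 3: general $\mathcal T$.*

Take $\tilde t$ from Step 1 for $(F,R)$. The set $\mathcal T_0=\{y:\tilde t(y)>t_1(y)\}$ is simple. By Step 2 applied to $\{x\in\mathcal A:x_R\in\mathcal T_0\}$,
$$\mathbb E(t_f-t_1)_+\le\mathbb E[1_{\mathcal T_0}(t_f-t_1)]+2\varepsilon\le2\varepsilon+o(1).$$
The simple set $\{y:\tilde t(y)<\beta^{e(F)}t_j(y)\}$ likewise gives $\mathbb E(\beta^{e(F)}t_j-t_f)_+\le2\varepsilon+o(1)$. Both expectations are therefore $o(1)$. Summing over $y\in\mathcal T$ finishes the proof. ∎

## 4. The switching lemma

The next lemma concerns a large family of subgraphs of $G'$. It says that if its members can often be modified locally using edges of $J$, then many of the modified structures exist in $G'$.

**Lemma 7.** Fix forests $F_0,F_1$ on $[r]$ with $e(F_0)\ge1$, a common root list $R$, and constants $a,K>0$. There is $c_0>0$ such that the following holds. Suppose that:

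- $\mathcal M$ is a simple family of $k$-graphs on $V$, each with $m\le n$ edges and maximum degree at most $2$;
- $\mathcal C$ is a simple set of pairs $(N,x)$, where $N$ is a $k$-graph with $m-e(F_0)$ edges and $x\in V^r$ is injective;
- $\mathcal T\subseteq V^{|R|}$ is arbitrary.

Put $\Omega=\{M\in\mathcal M:M\subseteq G'\}$. Call $(M,x)$ *switchable* if
$$M\in\Omega,\quad x(F_0)\subseteq M,\quad(M\setminus x(F_0),x)\in\mathcal C,\quad x(F_1)\subseteq J,\quad x_R\in\mathcal T.$$
If $|\Omega|\ge e^{-Kn}D^m$ and there are at least $a|\Omega|n^{\kappa(F_0)}$ switchable pairs, then at least
$$c_0|\Omega|\,n^{\kappa(F_1)}D^{e(F_1)-e(F_0)}$$
pairs $(N,x)\in\mathcal C$ satisfy $x_R\in\mathcal T$ and $N\cup x(F_1)\subseteq G'$.

*Proof.* Write $h=e(F_0)$ and $s=\kappa(F_0)$. Choose $\zeta>0$ small in terms of $a$ and $F_0$, and then an integer $Q\ge e^{(K+3)/\zeta}$. Form $H$ by keeping each edge of $G'$ independently with probability $q=Q/D$. Let
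$$Z=Z(H)=\#\{M\in\Omega:M\subseteq H\},\qquad \bar Z=\mathbb EZ=q^m|\Omega|\ge e^{-Kn}Q^m.$$

*Step 1: few edges lie in a large share of the surviving members of $\Omega$.*

Let $Y$ count the ordered pairs $M,M'\in\Omega$ contained in $H$ with $|M\cap M'|\ge\zeta n$. Since $|G'|\le Dn$,
$$\mathbb EY\le\bar Z\sum_{\zeta n\le i\le m}\binom mi\frac{(qDn)^{m-i}}{(m-i)!}\le\bar Ze^{2n}Q^{m-\zeta n}\le e^{-n}\bar Z^2.$$
When $Z>0$, let $\pi_e$ be the proportion of surviving members of $\Omega$ that contain $e$. Since $Y\le Z^2$,
$$Z\sum_e\pi_e^2\le\zeta nZ+nY/Z\le\zeta nZ+n\sqrt Y.$$
Call $e$ *heavy* if $\pi_e>1/(2h)$. As $\mathbb E\sqrt Y=o(\bar Z)$, we get
$$\mathbb E\big[Z\cdot\#\{\text{heavy edges}\}\big]\le5h^2\zeta n\bar Z.$$

For fixed $M$ and $e$, only $O(n^{s-1})$ maps $x$ satisfy $e\in x(F_0)\subseteq M$. So, by the choice of $\zeta$, the expected number of switchable pairs $(M,x)$ with $M\subseteq H$ and no heavy edge in $x(F_0)$ is at least $\frac a2n^s\bar Z$.

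*Step 2: passing from copies of $F_0$ in $H$ to copies in $G'$.*

Let $\mathcal X$ be the set of injective $x$ with $x(F_0)\subseteq G'$, $x(F_1)\subseteq J$ and $x_R\in\mathcal T$. Define
$$W(x)=\#\{M:(M,x)\text{ is switchable and }M\setminus x(F_0)\subseteq H\},$$
$$\nu_H(x)=\#\{N\subseteq H:(N,x)\in\mathcal C\}.$$
Then $W(x)\le\nu_H(x)$.

If $x(F_0)$ lies in $H$ and has no heavy edge, then $W(x)\le Z(H)\le2Z(H\setminus x(F_0))$. Both $W(x)$ and $Z(H\setminus x(F_0))$ are determined by $H\setminus x(F_0)$. They are therefore independent of the event $x(F_0)\subseteq H$, which has probability $q^h$. Step 1 now gives
$$\frac a2n^s\bar Z\le q^h\sum_{x\in\mathcal X}\mathbb E\min\{W(x),2Z(H\setminus x(F_0))\}\le q^h\sum_{x\in\mathcal X}\mathbb E\min\{\nu_H(x),2Z\}.\tag{5}$$

By (4), $q^h|\mathcal X|=O(Q^hn^s)$. Choose a rational constant $c_1>0$ with $c_1q^h|\mathcal X|\le an^s/4$, and set
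$$\mathcal A_H=\{x\in V^r:x(F_1)\subseteq J,\ \nu_H(x)\ge c_1Z\}.$$
The terms with $x\notin\mathcal A_H$ contribute at most $\frac a4n^s\bar Z$ to (5). With $c_2=a/(8Q^h)$, it follows that
$$\mathbb E\big[Z\,|\mathcal X\cap\mathcal A_H|\big]\ge c_2n^sD^h\bar Z=c_2p^hn^r\bar Z.\tag{6}$$

*Step 3: replacing $F_0$ by $F_1$.*

If $|H|\le3Qn$, then $\mathcal A_H$ is simple, because it is computed from $H,J,\mathcal M$ and $\mathcal C$. Let $\mathcal Y=\{x:x(F_1)\subseteq G',\ x_R\in\mathcal T\}$. Apply the upper bound of Lemma 6 to $F_0$ and its lower bound to $F_1$. Since every $x\in\mathcal A_H$ has $x(F_1)\subseteq J$, we obtain
$$p^{-h}|\mathcal X\cap\mathcal A_H|\le\#\{x\in\mathcal A_H:x_R\in\mathcal T\}+o(n^r)\le(\beta p)^{-e(F_1)}|\mathcal Y\cap\mathcal A_H|+o(n^r).$$

Conditional on $M\subseteq H$, for any $M\in\Omega$, we have $|H|\le3Qn$ with probability $1-o(1)$. Hence $\mathbb E[Z1_{|H|>3Qn}]=o(\bar Z)$, and these outcomes contribute negligibly to (6). So for some constant $c_3>0$,
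$$\sum_{x\in\mathcal Y}\mathbb E[Z1_{x\in\mathcal A_H}]\ge c_3\,n^{\kappa(F_1)}D^{e(F_1)}q^m|\Omega|.$$
On the other hand, the definition of $\mathcal A_H$ gives
$$c_1\mathbb E[Z1_{x\in\mathcal A_H}]\le\mathbb E\nu_H(x)=q^{m-h}\nu_{G'}(x).$$
Therefore $\sum_{x\in\mathcal Y}\nu_{G'}(x)\ge c_1c_3Q^h\,n^{\kappa(F_1)}D^{e(F_1)-h}|\Omega|$, as required. ∎

## 5. The reservoir and path covers

For nonempty $W\subseteq V$, let $\sigma(W)$ be the minimum, over all $d$-sets $S\subseteq V$, of the proportion of tuples in $W^{k-d}$ that complete $S$ to an edge of $J$. Then $\sigma(V)\ge\mu+\gamma/2-o(1)$, and
$$\sigma(W')\ge\sigma(W)-k|W\triangle W'|/|W|.\tag{7}$$
Call $W$ *rich* if $\sigma(W)\ge\mu+\gamma/4$. Call $X\subseteq V$ *Dirac* if $\delta_d(J[X])\ge(\mu+\gamma/8)\binom{|X|-d}{k-d}$.

**Lemma 8.** Fix $v\ge1$ and $\varepsilon>0$, and let $s$ be a sufficiently large constant. Let $W$ be a rich set of linear size, partitioned into blocks of size $v$, and let $X_0\subseteq V\setminus W$ have at most two vertices. Choose $s$ blocks independently and uniformly. With probability at least $1-\varepsilon$, they are distinct and their union with $X_0$ is Dirac.

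*Proof.* The blocks are distinct with probability $1-o(1)$. List their vertices and those of $X_0$. Fix $d$ positions in this list, condition on the blocks occupying them, and suppose they carry a $d$-set $S$.

Count the $(k-d)$-tuples of positions, taken from distinct other blocks, whose vertices complete $S$ to an edge of $J$. The mean is at least $(\mu+\gamma/4-O(1/s))(sv)^{k-d}$. Changing one block changes the count by at most $k(sv)^{k-d}/s$. By McDiarmid's inequality, the count is at least $(\mu+\gamma/5)(sv)^{k-d}$ except with probability exponentially small in $s$. Take a union bound over the at most $(sv+2)^d$ choices of positions. ∎

Call $\Gamma\subseteq G'$ *$t$-faithful* if the following holds for every path $P$ on $[v]$ with $v\le t$, and all $X_1,\dots,X_v\subseteq V$. Whenever at least $n^v/t$ injective $x\in\prod X_i$ satisfy $x(P)\subseteq J$, some injective $x\in\prod X_i$ satisfies $x(P)\subseteq\Gamma$.

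**Lemma 9.** For each fixed $t$ there is a constant $Q$ such that keeping each edge of $G'$ with probability $q=Q/D$ w.h.p. gives a $t$-faithful graph. In particular, $G'$ is $t$-faithful.

*Proof.* Fix $P$ with $h\ge1$ edges, and sets $X_i$ satisfying the hypothesis. By Lemma 6, $G'$ has $\Theta(nD^h)$ suitable copies of $P$. The expected number that survive is $\Theta(nQ^h)$.

Two copies sharing an edge form a connected subgraph with $i\le2h-1$ edges, and $G'$ has $O(nD^i)$ connected subgraphs with $i$ edges. The overlap sum in Janson's inequality is therefore $O(nQ^{2h-1})$. Thus no copy survives with probability at most $e^{-c'Qn}$, where $c'>0$ does not depend on $Q$. For large $Q$, a union bound over the at most $t2^{tn}$ choices of $P$ and $(X_i)$ finishes the proof. ∎

**Lemma 10.** For every $\rho>0$ there are $s\ge1/\rho$ and $t$ such that the following hold whenever $\Gamma$ is $t$-faithful and $W$ is rich with $|W|\ge\rho n$.

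1. For disjoint $X,Y\subseteq V\setminus W$ of size at least $\rho n$, there is a four-edge path in $\Gamma$ from $X$ to $Y$ with all internal vertices in $W$.
2. $\Gamma[W]$ has vertex-disjoint $s$-vertex paths covering all but at most $\rho n$ vertices of $W$.

*Proof.* (1) Fix $x\in X$ and $y\in Y$. By Lemma 8 with $X_0=\{x,y\}$, and (T1), a random sample of bounded size from $W$ contains the interior of a four-edge $x$–$y$ path of $J$ with probability at least $1/2$. Any given $4k-5$ vertices lie in the sample with probability $O(n^{-(4k-5)})$. So $J$ has $\Theta(n^{4k-5})$ such paths. Sum over $x,y$ and use faithfulness.

(2) Take $s\equiv1\pmod{k-1}$ so large that all but a $\rho/10$ proportion of the $s$-subsets of $W$ are Dirac, and (T1) applies to them. Let $\mathcal P\subseteq W^s$ be the set of vertex sequences of paths of $J$.

Apply the weak regularity lemma to the relation $\mathcal P$, with $\varepsilon$ small in terms of $s$ and $\rho$. It partitions all but $O(1)$ vertices of $W$ into $u$ equal clusters, where $1/\varepsilon\le u=O(1)$. All but $\varepsilon u^s$ ordered $s$-tuples of distinct clusters are *regular*: the density of $\mathcal P$ changes by at most $\varepsilon$ on passing to subsets of relative size at least $\varepsilon$.

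Call an $s$-set of clusters *useful* if all its orderings are regular and at least half of its transversals are Dirac. All but a $\rho/2$ proportion of the $s$-sets of clusters are useful. Grouping the clusters at random, we find disjoint useful $s$-sets that cover all but a $\rho/2+s\varepsilon$ proportion of the clusters.

By (T1), each useful set has an ordering in which $\mathcal P$ has density at least $1/(2s!)$. By regularity and faithfulness, we can greedily remove transversal paths of $\Gamma$ until less than an $\varepsilon$ proportion of each of its clusters remains. ∎

For $U\subseteq V$ and $b\notin U$, the *link* of $b$ is the family of $(k-1)$-sets $T\subseteq U$ such that $\{b\}\cup T$ is an edge.

**Lemma 11.** There are positive constants $\alpha,\alpha_1,\delta,K$, depending only on $k,d,\gamma$, and a set $U\subseteq V$ with $(k-1)\mid|U|$, such that the following hold.

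- **(U1)** $|U|\ge\alpha n/2$ and $\sigma(U)\ge\mu+\gamma/3$.
- **(U2)** $G'[U]$ has at least $e^{-Kn}D^{|U|/(k-1)}$ Hamilton cycles.
- **(U3)** All but $o(n)$ vertices outside $U$ have a link of size at least $\alpha_1D$ in $G'$.
- **(U4)** For every fixed $\eta>0$ and every $B\subseteq V\setminus U$ with $|B|\le\delta n$, the set $V\setminus U$ can be partitioned into at most $\eta n$ paths of $G'$, none of which has an end in $B$.

*Proof.* Let $\alpha$ be small. Independently place each vertex in $W_1$ with probability $\alpha$, in $W_2$ with probability $\alpha^2$, and otherwise in neither. W.h.p. both sets have $1+o(1)$ times their expected size, and $\sigma(W_i)\ge\mu+\gamma/2-o(1)$ by McDiarmid's inequality.

For a vertex $v$, consider the sum of $\deg_{G'}(\{u,v\})$ over $u\in(W_1\cup W_2)\setminus\{v\}$. Its mean is at most $16k\alpha D$, and each term is at most $8D/\log n$. By (1), it exceeds $a_0D$ with probability at most $(16ek\alpha/a_0)^{a_0\log n/8}\le n^{-2}$. By (a), $\delta_1(G')\ge2a_0D$. So we can fix $W_1,W_2$ as above such that also
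$$\delta_1(G'-U)\ge a_0D\qquad\text{for every }U\subseteq W_1\cup W_2.\tag{8}$$

*Claim. For a large constant $t$, every $t$-faithful $\Gamma$ has a cycle inside $W_1\cup W_2$ that misses at most $\alpha^2n$ vertices of $W_1$.*

Take $\rho$ small in terms of $\alpha$. By Lemma 10(2), cover all but $\rho n$ vertices of $W_1$ by disjoint $s$-vertex paths, which we call tiles. There are at most $\rho n$ tiles. A *connector* is a four-edge path of $\Gamma$ from the last vertex of one tile to the first vertex of another, whose internal vertices are unused vertices of $W_2$.

We will use at most $\rho n+1$ connectors, so by (7) the unused part of $W_2$ stays rich. Thus, by Lemma 10(1) with $\rho/s$ in place of $\rho$, there is always a connector from any family of at least $\rho n/s$ tiles to any disjoint such family.

Run depth-first search on the tiles. If the top tile of the stack has a connector to an unvisited tile, push that tile and mark the connector's vertices as permanently used. Otherwise pop the top tile. If the stack is empty, push any unvisited tile.

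At some moment the numbers of popped and unvisited tiles are equal. There is no connector from a popped tile to an unvisited one, so both numbers are less than $\rho n/s$. The tiles in the stack and their connectors form a path. Close it with a connector from one of its last $\lceil\rho n/s\rceil$ tiles to one of its first $\lceil\rho n/s\rceil$ tiles. The resulting cycle misses at most $6\rho n$ vertices of $W_1$, which proves the claim.

*Proof of (U1) and (U2).* By Lemma 9 and the claim, a random subgraph of $G'$ with retention probability $Q/D$ contains such a cycle with probability at least $1/2$. Let $\operatorname{ham}(U)$ be the number of Hamilton cycles of $G'[U]$. Then
$$\sum_U\operatorname{ham}(U)\,(Q/D)^{|U|/(k-1)}\ge1/2,$$
where the sum is over $U\subseteq W_1\cup W_2$ with $|W_1\setminus U|\le\alpha^2n$. There are at most $2^n$ terms, so one such $U$ satisfies (U2) for a suitable constant $K$. For small $\alpha$, (7) gives (U1), and also $\sigma(V\setminus U)\ge\mu+\gamma/3$.

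*Proof of (U3).* By (U1), every $b\notin U$ has a link of size at least $\alpha'n^{k-1}$ in $J$, for a constant $\alpha'>0$. Put $\alpha_1=\beta\alpha'/2$, and let $X$ be the set of vertices outside $U$ whose link in $G'$ has size less than $\alpha_1D$. The family of $k$-sets with one vertex in $X$ and the rest in $U$ is simple. So (2) gives $2\alpha_1D|X|-o(Dn)\le\alpha_1D|X|$, and hence $|X|=o(n)$.

*Proof of (U4).* Take $\delta\le\delta_0/(4k+1)$, small in terms of $k$ and $\gamma$. By (G2), every nonempty $S\subseteq B$ has a vertex lying in at most $a_0D/10$ edges that contain another vertex of $S$. Order $B$ by repeatedly placing such a vertex last. By (8), each $b\in B$ then lies in at least $a_0D/2$ edges of $G'-U$ that contain no earlier vertex of $B$. Call these the *forward edges* of $b$. No edge is forward for two different vertices.

Apply (T2) to two copies, for each $b\in B$, of the family $\{e\setminus\{b\}:e\text{ is a forward edge of }b\}$. If its hypothesis failed, there would be a nonempty $S\subseteq B$ and a set $Y$ with $|Y|\le4k|S|$ such that at least $a_0D|S|/2$ edges have two or more vertices in $S\cup Y$. This contradicts (G2). We obtain pairwise disjoint sets $T_b^1,T_b^2$ ($b\in B$) such that each $\{b\}\cup T_b^i$ is a forward edge of $b$.

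Now scan $B$ in order. If $b$ is not yet covered, start a new path with the two edges $\{b\}\cup T_b^1$ and $\{b\}\cup T_b^2$. While an end $b'$ of this path lies in $B$, extend the path by $\{b'\}\cup T_{b'}^1$. This terminates, since the ends move forward in the order. No vertex is used twice, because the sets $T_b^i$ are disjoint and a newly added one contains no starting vertex chosen so far. We obtain at most $|B|$ disjoint paths covering $B$, with at most $2k|B|$ vertices in total and no end in $B$.

While there are more than $\eta n/2$ of these paths, split them into two nearly equal families and choose one end of each path. Use Lemma 10(1) to join two of the paths through unused vertices of $V\setminus U$. At most $6k\delta n$ vertices are used altogether, so the unused set stays rich by (7). Finally, apply Lemma 10(2) to the unused set with a small $\rho\le\eta/4$, and regard each remaining vertex as a path. ∎

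## 6. Attaching ends to the reservoir

Fix $U$ from Lemma 11, and put $g=2(k-1)$ and $w=g(k-1)$. In any partition of $V\setminus U$ into paths, each path has order $1$ modulo $k-1$. Hence the number of paths is divisible by $k-1$, and the number of ends is divisible by $g$.

To *extend* an end $b\notin U$ by a tuple $(u_1,\dots,u_{k-1})$ of distinct unused vertices of $U$, we append the edge $\{b,u_1,\dots,u_{k-1}\}$ to its path. The new end $u_{k-1}$ is called a *port*.

A *state* $\mathcal Q$ is a family of disjoint paths obtained from a path partition of $V\setminus U$ by extending some of its ends, their number being a multiple of $g$. The unextended ends are *open*. A state need not be contained in $G'$.

A *completion* of $\mathcal Q$ is a $k$-graph $M$ with all edges inside $U$ such that:

1. each port lies in exactly one edge of $M$, and no other vertex of $\mathcal Q$ lies in an edge of $M$;
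2. $\mathcal Q\cup M$ is a vertex-disjoint union of paths and cycles covering $V$, and the ends of its paths are exactly the open ends of $\mathcal Q$;
3. each cycle of $\mathcal Q\cup M$ contains more than half of $U$.

By conditions 2 and 3, **if $\mathcal Q$ has no open ends, then $\mathcal Q\cup M$ is a Hamilton cycle.**

All completions of $\mathcal Q$ have the same number $m(\mathcal Q)$ of edges, determined by
$$n=(k-1)\big(e(\mathcal Q)+m(\mathcal Q)\big)+\tfrac12\#\{\text{open ends}\}.$$
Let $\Omega(\mathcal Q)$ be the set of completions contained in $G'$, and define the *weight*
$$\operatorname{wt}(\mathcal Q)=|\Omega(\mathcal Q)|\big/D^{m(\mathcal Q)}.$$

Suppose that $g$ open ends $b_1,\dots,b_g$ are specified. A tuple $T=(T_1,\dots,T_g)\in(U^{k-1})^g=U^w$ is *valid* if its $w$ entries are distinct and lie outside $V(\mathcal Q)$. In that case let $\mathcal Q_T$ be the state obtained by extending each $b_i$ by $T_i$. Call $T$ *$c$-good* if it is valid and $\operatorname{wt}(\mathcal Q_T)\ge c\operatorname{wt}(\mathcal Q)$. For given $\mathcal Q$ and $b_1,\dots,b_g$, this property depends on $G'$ only through $G'[U]$.

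**Lemma 12.** For every $\varepsilon>0$ there are $c,\eta_0\in(0,1)$, depending only on $k,d,\gamma,\varepsilon$, with the following property. Let $\mathcal Q\subseteq G'$ be a state with at most $\eta_0n$ paths and $\operatorname{wt}(\mathcal Q)\ge e^{-(K+1)n}$. For any $g$ specified open ends, the proportion of $T\in U^w$ that are not $c$-good is less than $\varepsilon$.

*Proof.* Choose $L$ large, then $s$ large, and then $\eta_0$ small. The constant $c$ is chosen at the end. Suppose that the set $\mathcal T$ of tuples that are not $c$-good has size at least $\varepsilon|U|^w$. Let $F_0$ be the forest on $[r]$ consisting of $s$ paths with $L$ edges each, where $r=s(L(k-1)+1)$.

*Step 1: sampling segments.*

Fix $M\in\Omega(\mathcal Q)$. It consists of at most $\eta_0n$ paths between ports and at most one cycle. Along these, greedily choose vertex-disjoint $L$-edge subpaths, called *segments*. Leave one edge between consecutive segments, and do not use edges containing ports. Both ends of each segment then have degree $2$ in $M$.

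The segments avoid $V(\mathcal Q)$. For small $\eta_0$, their internal vertices form a set $I$ with $|I|\ge(1-3/L)|U|$. By (U1) and (7), the union of the segments is rich.

Choose $s$ segments independently and uniformly. List their vertices as $x\in V^r$, so that $x(F_0)\subseteq M$. In each of the first $w$ components of $F_0$, choose a uniformly random internal vertex. These vertices form a root list $R$, and $x_R$ is uniform on $I^w$. Hence
$$\mathbb P(x_R\in\mathcal T)\ge\varepsilon-3w/L\ge\varepsilon/2.$$

Let $Y$ be the union of those components of $\mathcal Q\cup M$ that have no open end other than the specified ones. In particular, $Y$ includes the cycle if there is one. Each of the following events fails with probability at most $\varepsilon/10$.

- (E1) The chosen segments are distinct, and their union $X$ is Dirac.
- (E2) If $\mathcal Q\cup M$ has a cycle, then some chosen segment lies on it.
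- (E3) If $|Y\cap U|\le|U|/2$, then some chosen segment lies outside $Y$.

For (E1) this is Lemma 8. In (E2) and (E3), at least a third of all segments are suitable, so the failure probability is at most $(2/3)^s$. Thus, with probability at least $\varepsilon/5$, all three events hold and $T:=x_R$ lies in $\mathcal T$. Fix such an outcome, and note that $T$ is valid.

*Step 2: reconnecting in $J$.*

Delete from $\mathcal Q\cup M$ the edges and internal vertices of the chosen segments. Then extend the specified ends by $T$. By (E2), the result is a disjoint union of paths. Their ends are the open ends of $\mathcal Q_T$ together with $2s+g$ *terminals*, namely the ends of the deleted segments and the $g$ new ports.

Call each path with two terminal ends a *piece*. The number of paths with exactly one terminal end is even. Pair these paths up, join the two open ends in each pair by an imaginary link, and call each such pair a piece too.

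There are $s+k-1$ pieces, each with two terminals, and at most $g$ of them have a new port. Orient the pieces, and arrange them cyclically so that no two pieces with new ports are consecutive. Pair the last terminal of each piece with the first terminal of the next. Each of these pairs contains at most one new port.

Let $X'$ be $X$ without the $g(k-2)$ entries of $T$ that are not ports. We join the $s+k-1$ pairs by disjoint paths of $J$ that partition $X'$. By (T1), join all pairs but the last by four-edge paths, avoiding the other terminals and all vertices already used. Then join the last pair by a path through all remaining vertices of $X'$.

These applications of (T1) are legitimate. Only $O(s)=O(r/L)$ vertices of the Dirac set $X$ are ever excluded, with implied constants depending only on $k$. So the relative minimum $d$-degree stays at least $\mu+\gamma/16$. Also $|X'|\equiv s+k-1\pmod{k-1}$, so the number of vertices left for the last path is $1$ modulo $k-1$.

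Write the union of the new paths as $x(F_1)$, where $F_1$ is a forest on $[r]$ in which the positions of $X\setminus X'$ are isolated. Each new path contains at most one new port, so $R$ is also a root list of $F_1$. Put $N=M\setminus x(F_0)$. Every new edge contains an internal vertex of a deleted segment, so $N\cap x(F_1)=\emptyset$.

We claim that $N\cup x(F_1)$ is a completion of $\mathcal Q_T$. Conditions 1 and 2 hold by construction. For condition 3 there are two cases.

- If an imaginary link was used, removing the imaginary links breaks the cyclic arrangement into paths. So there is no cycle.
- Otherwise there is exactly one cycle. It contains all pieces and all of $X$, and hence all of $Y$. Every chosen segment lies in $Y$, because cutting a component outside $Y$ would produce a path with exactly one terminal end. By (E3), $|Y\cap U|>|U|/2$.

This proves the claim.

*Step 3: counting.*

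Each $M$ has at least $\alpha n/(4kL)$ segments, and there are boundedly many possibilities for $(R,F_1)$. Hence one choice of $(R,F_1)$ arises in Steps 1 and 2 for at least $a|\Omega(\mathcal Q)|n^s$ pairs $(M,x)$. Here $a>0$ is a constant that does not depend on $c$.

Let $\mathcal M$ be the family of all completions of $\mathcal Q$, whether or not they lie in $G'$. Let $\mathcal C$ be the set of pairs $(N,x)$ such that:

- $x$ is injective and $x_R$ is valid;
- $|N|=m(\mathcal Q)-e(F_0)$ and $N\cap x(F_1)=\emptyset$;
- $N\cup x(F_1)$ is a completion of $\mathcal Q_{x_R}$.

Both $\mathcal M$ and $\mathcal C$ are simple. Indeed, they are computed from $U$, the at most $n$ edges of $\mathcal Q\subseteq G$, the ends of $\mathcal Q$, and the list $b_1,\dots,b_g$. The pairs $(M,x)$ found above are switchable.

Lemma 7, with $K+1$ in place of $K$, now gives at least $c_0|\Omega(\mathcal Q)|n^{\kappa(F_1)}D^{e(F_1)-e(F_0)}$ pairs $(N,x)$. Each of them yields a valid $T=x_R\in\mathcal T$ and a completion $M'=N\cup x(F_1)\in\Omega(\mathcal Q_T)$.

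Since $M'$ has maximum degree at most $2$, a given $(T,M')$ arises from $O(n^{\kappa(F_1)-w})$ pairs. Moreover, $m(\mathcal Q_T)=m(\mathcal Q)+e(F_1)-e(F_0)$. Hence
$$\sum_{T\in\mathcal T\text{ valid}}\operatorname{wt}(\mathcal Q_T)\ge c'n^w\operatorname{wt}(\mathcal Q).$$
Taking a minimum over the choices of $(R,F_1)$, we may assume that $c'>0$ depends only on $k,d,\gamma,\varepsilon$. As $|\mathcal T|\le n^w$, some member of $\mathcal T$ is $c'$-good. With $c=\min(c',1/2)$, this is a contradiction. ∎

## 7. Proof of Theorem 2

Choose $\varepsilon\in(0,1)$ so small that
$$(e\varepsilon/\alpha_1)^{\alpha_1}\le e^{-k-8/\delta}.\tag{9}$$
Apply Lemma 12 with $\varepsilon^g$ to obtain $c$ and $\eta_0$. Choose $0<\eta\le\eta_0$ with $c^\eta\ge1/e$. All these constants depend only on $k,d,\gamma$.

### The procedure

We define a deterministic procedure $\operatorname{Run}(\Gamma,U,B)$. Its input is an **arbitrary** $k$-graph $\Gamma$ on $V$, a nonempty set $U$ with $(k-1)\mid|U|$, and a set $B\subseteq V\setminus U$. Weights and links are taken in $\Gamma$.

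Fix in advance an ordering of all path systems on $V$. The initial state is the first partition of $V\setminus U$ into at most $\eta n$ paths of $\Gamma-U$ with no end in $B$. If there is none, the run *aborts*. Otherwise, list the ends in increasing order of their labels in $[n]$, with single-vertex paths contributing twice. Process them in consecutive groups of $g$.

For the current state and group, call $(T_1,\dots,T_i)\in(U^{k-1})^i$ *safe* if the proportion of its continuations in $U^w$ that are not $c$-good is less than $\varepsilon^{g-i}$. If the empty sequence is not safe, the run aborts.

Otherwise, for $i=1,\dots,g$, let $b$ be the $i$th end of the group. Choose the lexicographically first $T_i$ such that $(T_1,\dots,T_i)$ is safe and $\{b\}\cup T_i\in\Gamma$. If there is none, the run *stalls at $b$* and stops. A safe sequence $T$ of length $g$ is $c$-good. After finding it, replace $\mathcal Q$ by $\mathcal Q_T$ and move to the next group.

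By Markov's inequality, a safe sequence has at most $\varepsilon n^{k-1}$ unsafe one-step continuations. So if the run stalls at $b$, the whole link of $b$ lies in a family of at most $\varepsilon n^{k-1}$ sets. This family is determined by $\Gamma[U]$, the initial state and the earlier choices of the run.

### Few restarts are needed

Put $z=\lfloor\delta n\rfloor$. Call $\Gamma$ *exceptional* if there are a set $U$ and distinct vertices $v_1,\dots,v_z\notin U$ such that:

- $\operatorname{Run}(\Gamma,U,\{v_1,\dots,v_{i-1}\})$ stalls at $v_i$ for every $i\le z$;
- at least $z/2$ of the $v_i$ have links of size at least $\alpha_1D$.

**Lemma 13.** W.h.p. $G$ has no exceptional spanning subgraph.

*Proof.* Let $\Gamma\sim\mathrm H_k(n,p/(1+p))$. The expected number of exceptional spanning subgraphs of $G$ is
$$\sum_{\Gamma_0\text{ exceptional}}p^{|\Gamma_0|}=(1+p)^{\binom nk}\,\mathbb P(\Gamma\text{ is exceptional})\le e^{Dn}\,\mathbb P(\Gamma\text{ is exceptional}).\tag{10}$$

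Fix $U$, the sequence $v_1,\dots,v_z$, and a set $I\subseteq[z]$ with $|I|\ge z/2$. There are at most $4^nn^z\le4^ne^{Dn}$ choices. For $i\in I$, let $E_i$ be the event that the $i$th run stalls at $v_i$ and the link of $v_i$ has size at least $\alpha_1D$.

First expose all $k$-sets except those with exactly one vertex outside $U$. This determines $\Gamma[U]$ and the initial state of every run. Then expose the links of the vertices outside $U$ in increasing order of label. Every run processes its ends in this same order, so $E_i$ is determined once the link of $v_i$ has been exposed.

Condition on everything exposed before that link. The $i$th run is then determined up to its first visit to $v_i$. It visits $v_i$ at most twice, and two such visits are consecutive. There are at most $n^{k-1}$ possible choices at the first visit. Thus $E_i$ forces the link of $v_i$ to lie in one of at most $1+n^{k-1}\le n^k$ already determined families, each of size at most $\varepsilon n^{k-1}$.

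By (1), (9) and $D\ge\log n$, the conditional probability of $E_i$ is at most
$$n^k(e\varepsilon/\alpha_1)^{\alpha_1D}\le e^{-8D/\delta}.$$
The $v_i$ are distinct, so multiplying in the order of exposure gives
$$\mathbb P\Big(\bigcap_{i\in I}E_i\Big)\le e^{-4Dz/\delta}=e^{-(4-o(1))Dn}.$$
Hence (10) is at most $4^ne^{-(2-o(1))Dn}=o(1)$. ∎

### Conclusion

Let $G$ satisfy the conclusions of Lemmas 4 and 13. Let $G'\subseteq G$ satisfy (a) and (b), and take $U$ from Lemma 11.

If $|B|\le\delta n$, then $\operatorname{Run}(G',U,B)$ does not abort. Indeed, its initial state exists by (U4). The completions of that state are the Hamilton cycles on $U$, so its weight is at least $e^{-Kn}$ by (U2). There are at most $\eta n$ groups. So every state reached lies in $G'$ and has weight at least
$$e^{-Kn}c^{\eta n}\ge e^{-(K+1)n}.$$
By Lemma 12, the empty sequence is therefore safe at the start of every group.

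Start with $B=\emptyset$. Whenever the run stalls at a vertex, add that vertex to $B$ and restart. The added vertex is new, since no end lies in $B$. If this happened $z$ times, then (U3) would make $G'$ exceptional.

So some run processes all its ends. Its final state lies in $G'$, has no open ends and has positive weight. Together with any of its completions in $G'$, it forms a loose Hamilton cycle of $G'$. This proves Theorems 2 and 1. ∎

## 8. Proof of Theorem 3

Now let $\mu=\mu_d^{\rm pm}(k)$ and $k\mid n$. Lemmas 4–9 do not use the meaning of $\mu$, so they are unchanged. In place of (T1) we use the definition of $\mu$: a large Dirac set spans a perfect matching of $J$, even after a sufficiently small proportion of its vertices is deleted, provided its size is divisible by $k$.

**Almost perfect matchings.** In the proof of Lemma 10(2), take $k\mid s$. Let $\mathcal P$ consist of the sequences whose consecutive blocks of $k$ vertices form a matching of $J$. If a product of $s$ disjoint sets contains $\Theta(n^s)$ such sequences, then each block of $k$ of these sets spans $\Theta(n^k)$ transversal edges of $J$. By faithfulness, each block spans a transversal edge of $\Gamma$. The same proof therefore gives a matching in $\Gamma[W]$ covering all but $\rho n$ vertices of $W$.

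**The reservoir.** Apply this to $W_1$ in place of the claim in Lemma 11. The same first-moment argument gives a set $U$ with $k\mid|U|$ such that $G'[U]$ has at least $e^{-Kn}D^{|U|/k}$ perfect matchings. Properties (U1) and (U3) follow as before.

Property (U4) becomes: $G'-U$ has a matching that covers $B$ and all but at most $\eta n$ vertices of $V\setminus U$. To prove this, scan $B$ in the order constructed there, and take the edge $\{b\}\cup T_b^1$ whenever $b$ is uncovered. These edges are disjoint. The remaining set is rich, so it has an almost perfect matching.

**States.** Start from a matching in $V\setminus U$ that leaves at most $\eta n$ vertices uncovered. These vertices are the open ends, each counted once, and their number is divisible by $k$. Put $g=k$ and $w=k(k-1)$. Extending $b$ means adding to the matching an edge formed by $b$ and $k-1$ unused vertices of $U$. A completion is a perfect matching on the unused vertices of $U$. Weights and good tuples are defined as before.

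**Lemma 12.** The bound on the number of paths is replaced by $\eta\le\eta_0$. For $M\in\Omega(\mathcal Q)$, take the segments to be the edges of $M$. They cover all but $k\eta_0n$ vertices of $U$. Let $F_0$ be a matching with $s$ edges. Sample $s$ segments, and let $R$ select a uniformly random vertex from each of the first $w$.

By Lemma 8, with probability at least $\varepsilon/5$ the segments are distinct, their union $X$ is Dirac, and $x_R\in\mathcal T$. In that case $J[X\setminus x_R]$ has a perfect matching. Write it as $x(F_1)$, where the roots are isolated in $F_1$. Then $(M\setminus x(F_0))\cup x(F_1)$ is a completion of $\mathcal Q_{x_R}$, and Step 3 of the proof of Lemma 12 applies unchanged.

**Conclusion.** Section 7 now applies with $k\mid|U|$, taking as initial state the first matching of $\Gamma-U$ that covers $B$ and leaves at most $\eta n$ vertices uncovered. A final state together with a completion is a perfect matching of $G'$. ∎
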